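\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Def}{Definition}[section]
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\newtheorem{Cor}{Corollary}[section]
\numberwithin{equation}{section}
\def\bp{\noindent{\bf Proof.}\hspace{2mm}}
\def\qe{\hfill{\rm Q.E.D.}\medskip}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\F{{\bf F}_2}
\def\SH{{\cal SH}_{st}(2n)}
\def\J{\tilde{\cal J}}
\def\I{{\cal I}}
\def\Hc{{\rm H}}
\def\tors{\mathop{\rm tors}}

\title{Multiplicity of closed characteristics on symmetric
star-shaped hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Let $\Sigma\subset\R^{2n}$ be a compact $C^2$ hypersurface which is
star-shaped and symmetric with respect to the origin. We prove that the number
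of geometrically distinct closed characteristics on $\Sigma$ is at least the
Maslov-type index of one particular short symmetric closed characteristic. So
there are at least $n$ of them as soon as this one orbit has index at least
$n$, for instance if $\Sigma$ is positively curved along it. Nothing is assumed
about the other orbits, and no non-degeneracy is assumed.}
\end{abstract}

\section{Introduction and main results.}

This paper is concerned with the number of closed characteristics on a
hypersurface which is symmetric with respect to the origin but need not be
convex. Let $\SH$ be the set of compact $C^2$ hypersurfaces
$\Sigma=-\Sigma$ in $\R^{2n}$ which meet each ray from the origin exactly once
and transversally. Let $H$ be the function, homogeneous of degree two, with
$H^{-1}(1)=\Sigma$. A {\bf closed characteristic} is a solution $(\tau,x)$,
$\tau>0$, of
\begin{equation}\label{prob}
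\dot x=JH'(x),\quad x(t)\in\Sigma,\quad x(\tau)=x(0),\qquad
J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}.
\end{equation}
Its period $\tau$ equals its action. It is {\bf prime} if $\tau$ is the minimal
period, and $x^m$ denotes its $m$-th iterate. It is {\bf symmetric} if
$x(\R)=-x(\R)$, and {\bf antiperiodic} if $x(t+\tau/2)=-x(t)$ for all $t$. By
uniqueness of solutions, the antiperiodic ones are exactly the odd iterates of
the prime symmetric ones (cf.\ Lemma 4.2 of \cite{LLZ}). We write $\J(\Sigma)$
for the set of geometrically distinct closed characteristics, and
$\J_s(\Sigma)$ for the subset of symmetric ones.

We denote by $i(x)$, $\nu(x)$ and $S^+(x)$ the Maslov-type index, the nullity
and the splitting number at $1$ of the linearized flow of (\ref{prob}) along
$x$. The lower semicontinuous Conley--Zehnder index of $x$ is $i(x)+1$. Thus
$\Sigma$ is {\bf dynamically convex} if $i(x)\ge n$ for all closed
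characteristics $x$. This holds when $\Sigma$ is convex with non-vanishing
Gaussian curvature.

P. Rabinowitz \cite{Ra} and, in the convex case, A. Weinstein \cite{We} showed
that $\J(\Sigma)$ is never empty. An ellipsoid with rationally independent
squared radii has exactly $n$ closed characteristics, and it is conjectured
that
\begin{equation}\label{conj}
{}^{\#}\J(\Sigma)\ge n
\end{equation}
for every star-shaped $\Sigma$. For convex $\Sigma$ with non-vanishing
curvature, Y. Long and C. Zhu \cite{LZ} obtained the bound $[n/2]+1$, and
C. Liu, Y. Long and C. Zhu \cite{LLZ} proved (\ref{conj}) when moreover
$\Sigma=-\Sigma$. V. Ginzburg and L. Macarini \cite{GM} replaced convexity in
the latter theorem by index conditions on all orbits of positive mean index.
E. \c{C}ineli, V. Ginzburg and B. G\"urel \cite{CGG1} then proved (\ref{conj})
for all smooth dynamically convex hypersurfaces. When all closed
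characteristics are non-degenerate, weaker index conditions suffice; see
\cite{DLLW}, \cite{AM} and \cite{FZ}. In each of these results the hypothesis
involves symmetric and asymmetric orbits alike, of arbitrarily large period.

We show that on a symmetric hypersurface the index of a single orbit is enough.
Let $r=r(\Sigma)$ be the least number such that $\Sigma$ lies in the cylinder
$\{x_1^2+x_{n+1}^2\le r^2\}$. Any linear symplectic coordinates may be used
here.

\begin{Th}\label{main}
Let $\Sigma\in\SH$ and ${}^{\#}\J(\Sigma)<+\infty$. Then there is an
antiperiodic closed characteristic $(\tau,x)$ with $\tau\le\pi r^2$ and
\begin{equation}\label{ineq}
{}^{\#}\J_s(\Sigma)\ \ge\ i(x)+S^+(x)-1\ \ge\ i(x).
\end{equation}
\end{Th}

The orbit $x$ is the shortest one which is essential in the sense of
Definition \ref{ess}. On the ellipsoids above both inequalities are equalities.

\begin{Th}\label{main2}
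Let $\Sigma\in\SH$. If $i(x)\ge n$ for every prime symmetric closed
characteristic of period at most $\pi r^2$, then ${}^{\#}\J(\Sigma)\ge n$.
\end{Th}

\begin{Cor}\label{cor}
Let $\Sigma\in\SH$. Suppose that along each prime symmetric closed
characteristic of period at most $\pi r^2$ the second fundamental form of
$\Sigma$ is non-negative, and that it is positive definite at some point of the
orbit. Then ${}^{\#}\J(\Sigma)\ge n$.
\end{Cor}

Theorem \ref{main2} contains the theorem of \cite{LLZ} and, for symmetric
$\Sigma$, the multiplicity theorem of \cite{CGG1}. Its hypothesis is $C^2$-open
in $\SH$, since $i$ is lower semicontinuous and the periods involved are
bounded. It is also much weaker than dynamical convexity. Take an ellipsoid in
normal form with a unique shortest orbit $x$, lying in the
$(x_1,x_{n+1})$-plane. Change it symmetrically by a $C^1$-small amount outside a
fixed neighbourhood of $x$. Then $x$ remains the only closed characteristic of
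period at most $\pi r^2$, while another orbit can be given an arbitrarily
negative index.

\begin{Rem}{\rm
We do not prove (\ref{conj}) for all $\Sigma\in\SH$. By Theorem \ref{main}, the
shortest essential orbit of a counterexample would satisfy
$i(x)+S^+(x)\le n$. We cannot exclude this, even for a convex $\Sigma$ whose
Gaussian curvature vanishes all along $x$.}
\end{Rem}

Here is an outline of the proof of Theorem \ref{main}.

$1^{\circ}$ For each time $t$ which is not a period, the discrete action
functional and the antipodal map define a module $M(t)$ of rank one over
$\F[w]$. Its free part gives an integer $\kappa(t)$, a version of Givental's
non-linear Maslov index \cite{Gi}. This integer jumps by at most $2$ at each
period. We write $e(t)$ for the dimension of the torsion part.

$2^{\circ}$ When $\J(\Sigma)$ is finite, $e$ is bounded.

$3^{\circ}$ The antipodal map and the shift by half a period generate a Klein
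four-group. Using it we show that $e(t)\ge e(t/2)$, and that equality forces
$$\kappa(t)=\kappa(t/2)+\kappa^-(t),$$
where $\kappa^-$ jumps only at periods of antiperiodic orbits. By $2^{\circ}$,
equality holds on arbitrarily long intervals. There $\kappa$ ignores the
asymmetric orbits, whatever their indices may be.

$4^{\circ}$ In such an interval we choose $T=k\tau$ close to a multiple of every
prime period. From $x^{k-1}$ to $x^{k+1}$ the function $\kappa$ grows by
$2(i(x)+S^+(x))$, and in between it jumps at most once for each prime symmetric
orbit. This gives (\ref{ineq}).

The idea of playing a Smith inequality against an a priori bound is due to
E. Shelukhin \cite{Sh}, and S. Allais \cite{Al} carried it out with generating
functions. For Reeb flows it was combined with recurrence in \cite{CGG1}, which
is the closest work to ours. Lemma \ref{bound} adapts bounds from \cite{CGG1},
\cite{CGG2} and \cite{KS}. The identity in $3^{\circ}$ is modelled on Borel's
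formula for actions on homology spheres \cite{Bo}. The new point is that it
follows from the equality $e(t)=e(t/2)$, without any hypothesis on indices, and
that it reduces the count to one orbit.

In \S2 we collect the index theory that we need. In \S3 we construct the modules
of step $1^{\circ}$ and their local versions. In \S4 we carry out steps
$2^{\circ}$--$4^{\circ}$.

\section{The Maslov-type index and its iteration.}

Let $\gamma:[0,\tau]\to{\rm Sp}(2n)$ be a path with $\gamma(0)=I$ and
$\gamma(\tau)=M$, and let $\gamma^m$ be its $m$-th iterate. We refer to
\cite{Lo} for the index $i(\gamma)$, the nullity $\nu(\gamma)=\dim\ker(M-I)$ and
the splitting numbers $S_M^{\pm}(\omega)$, $|\omega|=1$. The latter are
non-negative, additive under symplectic direct sums, and zero unless $\omega$ is
an eigenvalue of $M$. The path $e^{tJ}$, $0\le t\le\theta$, has index $n$ for
$0<\theta<2\pi$ and index $3n$ for $2\pi<\theta<4\pi$.

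\begin{Prop}\label{index}
{\rm (i)} {\rm (Theorem 2.1 of \cite{LZ})} Put
$C=\sum_{0<\theta<2\pi}S_M^-(e^{\sqrt{-1}\theta})$. Then
$$i(\gamma^m)=m\big(i(\gamma)+S_M^+(1)-C\big)
+2\sum_{0<\theta<2\pi}\Big\lceil\frac{m\theta}{2\pi}\Big\rceil
S_M^-(e^{\sqrt{-1}\theta})-S^+_M(1)-C .$$

{\rm (ii)} {\rm (Theorem 2.2 of \cite{LZ})} If $i(\gamma)\ge n$, then
$i(\gamma^m)$ is non-decreasing in $m$.

{\rm (iii)} {\rm (\S2.3 of \cite{GM})} If $\dot\gamma_j=JB_j(t)\gamma_j$ for
$j=1,2$, with symmetric $B_1(t)\ge B_2(t)$, then $i(\gamma_1)\ge i(\gamma_2)$.
\end{Prop}

\begin{Lemma}\label{jump}
{\rm (i)} Suppose $\omega^{D_0}=1$ for each eigenvalue $\omega$ of $M$ which is a
root of unity. Then $\nu(\gamma^m)$ depends only on $\gcd(m,D_0)$.

{\rm (ii)} There is $\delta>0$ with the following property. If $k\ge2$, and
$k\theta/2\pi$ is within $\delta$ of an integer for each eigenvalue
$e^{\sqrt{-1}\theta}$ of $M$ with $0<\theta<2\pi$, then
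$$i(\gamma^{k+1})-i(\gamma^{k-1})=2\big(i(\gamma)+S_M^+(1)\big).$$
\end{Lemma}

\bp Part (i) follows from
$\nu(\gamma^m)=\sum_{\omega^m=1}\dim_{\bf C}\ker(M-\omega I)$. For (ii), take
$\delta<\min\{\beta,1-\beta\}$ for all the numbers $\beta=\theta/2\pi$ concerned.
Then $\lceil(k+1)\beta\rceil-\lceil(k-1)\beta\rceil=1$. By Proposition
\ref{index}(i) the difference of the indices is
$2(i(\gamma)+S^+_M(1)-C)+2C$. \qe

\begin{Lemma}\label{convex}
Every closed characteristic $x$ has $S^+(x)\ge1$. If the second fundamental form
of $\Sigma$ is non-negative along $x$ and positive definite at one point of $x$,
then $i(x)\ge n$.
\end{Lemma}

\bp The flow of $H$ commutes with dilations. So the monodromy of $x$ is the
identity on the symplectic plane spanned by $x(0)$ and $\dot x(0)$, and
$S^+_{I_2}(1)=1$ gives the first claim.

At $z\in\Sigma$ the form $H''(z)$ is positive on $\R z$, makes $\R z$ orthogonal
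to $T_z\Sigma$, and is a positive multiple of the second fundamental form on
$T_z\Sigma$. Hence $H''(x(t))\ge\chi(t)I$ for some continuous $\chi\ge0$ with
$0<\int\chi<2\pi$. Now apply Proposition \ref{index}(iii). \qe

\section{Variational properties of closed characteristics.}

From now on $\Sigma\in\SH$ and $\J(\Sigma)$ is finite. Let $\varphi^t$ be the flow
of $H$. Call $t\in\R$ {\bf regular} if $\varphi^t$ fixes only the origin. Thus
$t>0$ is regular if and only if it is not the period of a closed characteristic.
The periods form a discrete set.

\subsection{The discrete action.}

Write $z=(p,q)\in\R^n\times\R^n$. Since $H'$ is Lipschitz, there is $\delta_0>0$
such that for $|s|\le\delta_0$ the map $(P,Q)=\varphi^s(p,q)$ is given by a
generating function:
$$Q-q=\partial_1g_s(P,q),\qquad P-p=-\partial_2g_s(P,q),\qquad g_s(0)=0 .$$
The function $g_s$ is even, homogeneous of degree two and of class $C^{1,1}$. It
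is $C^2$ in $(s,P,q)$ where $(P,q)\ne0$, and $\partial_sg_s(P,q)=H(p,q)$. For
$s\ge0$ it is non-decreasing in $H$, because its variation is the time integral
of the variation of $H$ along the orbit.

Let ${\bf s}=(s_1,\dots,s_N)$ be a tuple with $|s_k|\le\delta_0$. We call
$t=\sum s_k$ its {\bf time}. Following \cite{Ch}, define on $V_N=(\R^{2n})^N$
$$A_{\bf s}(z)=\sum_{k\in\Z/N}\big[p_{k+1}\cdot(q_{k+1}-q_k)
-g_{s_k}(p_{k+1},q_k)\big].$$
Its critical points are the cyclic sequences with $z_{k+1}=\varphi^{s_k}(z_k)$.
By the symplectic Morse index theorem (Proposition 2.5 of \cite{Ma}), the
Hessian at a critical point coming from a closed characteristic $y$ has
\begin{equation}\label{morse}
\mbox{index } nN+i(y)\quad\mbox{and nullity } \nu(y).
\end{equation}
The same formula holds at the origin for a quadratic Hamiltonian.

Let $({\bf s},{\bf s}')$ be the concatenation of two tuples. After the variables
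$p_1$ and $p_1'$ are interchanged, a direct computation gives
\begin{equation}\label{concat}
A_{({\bf s},{\bf s}')}(z,z')=A_{\bf s}(z)+A_{{\bf s}'}(z')
-(p_1'-p_1)\cdot(q_1'-q_1).
\end{equation}
In particular, inserting a zero entry into ${\bf s}$ adds a non-degenerate
quadratic form of signature $(n,n)$ in new variables.

\subsection{The global modules.}

All cohomology is \v{C}ech cohomology with coefficients in $\F$. For a finite
group $K$, we write $\Hc_{K,c}$ for Borel cohomology with compact supports, and
$\Hc_c$ if $K$ is trivial. If $A$ is a continuous $K$-invariant function on a
representation $V$, homogeneous of degree two, put $Z(A)=\{A\ge0\}$. We use three
facts.

(a) If $L\subset V$ is an invariant subspace, the Euler class of $V/L$ vanishes
on $V\setminus L$. So it annihilates the kernel and the cokernel of
$\Hc_{K,c}(Z(A))\to\Hc_{K,c}(Z(A)\cap L)$.

(b) The inclusion $Z(A)\times Z(A')\subset Z(A\oplus A')$ induces an isomorphism
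on $\Hc_c$, and hence on $\Hc_{K,c}$. Indeed, the complement consists of two
disjoint relatively open pieces, given by $A<0$ and by $A'<0$. Rescaling the
variable on which the function is negative shows that each piece is a product
with $(0,1]$. So the complement has no compactly supported cohomology.

(c) If $A$ is quadratic, $Z(A)$ retracts by a proper equivariant deformation onto
the non-negative eigenspace of $A$. So $\Hc_{K,c}(Z(A))$ is free of rank one,
and its generator restricts at the origin to the Euler class of that space.

Let $\iota(z)=-z$ and $\Gamma=\langle\iota\rangle$, so that
$\Hc^*(B\Gamma)=\F[w]$. For a tuple ${\bf s}$ of regular time $t$ put
$$M(t)=\Hc_{\Gamma,c}(Z(A_{\bf s})),\qquad b(t)=\dim\Hc_c(Z(A_{\bf s})).$$
We say that a class of cohomological degree $m$, constructed in $V_N$, has
{\bf height} $nN-m$. By Euler's identity, $0$ is a regular value of $A_{\bf s}$
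on the unit sphere $S$. So $Z(A_{\bf s})$ is a cone over a compact manifold with
boundary, which changes only by an equivariant isotopy as long as $t$ stays
regular. Together with (\ref{concat}), (b) and (c), this shows that $b(t)$, and
$M(t)$ graded by height, do not depend on ${\bf s}$ and are locally constant in
$t$. Also $b(t)$ is finite and $M(t)$ is finitely generated.

By (a), the kernel of the restriction to the origin $M(t)\to\F[w]$ is the torsion
submodule, and the image is not zero. We define $e(t)$ and $\kappa(t)$ by
$$e(t)=\dim\tors M(t),\qquad {\rm image}=(w^{\,nN-\kappa(t)}).$$

Now take a tuple of the form $({\bf s},{\bf s})$, with $2N$ entries and regular
time $t>0$. Its action is also invariant under the cyclic shift $\sigma$ by $N$
places. Let $G=\langle\sigma,\iota\rangle\cong\Z_2\times\Z_2$. Then
$V_{2N}=V^{\sigma}\oplus V^{\sigma\iota}$ is the sum of the fixed spaces of
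$\sigma$ and $\sigma\iota$, and
$$\Hc^*(BG)=\Lambda=\F[w,v].$$
Here $w$ and $v$ are the classes of the characters by which $G$ acts on
$V^\sigma$ and $V^{\sigma\iota}$. The character with kernel $\Gamma$ has the class
$a=w+v$.

Put $M_G(t)=\Hc_{G,c}(Z(A_{({\bf s},{\bf s})}))$, a finitely generated
$\Lambda$-module. Restriction to the origin gives an exact sequence
\begin{equation}\label{ses}
0\to\Theta(t)\to M_G(t)\to\I(t)\to0,\qquad \I(t)\subset\Lambda .
\end{equation}
By (a), a power of $wv$ annihilates $\Theta(t)$ and lies in the ideal $\I(t)$.

On $V^\sigma\cong V_N$ the action is $2A_{\bf s}$, and $t/2$ is regular. So (a)
gives
\begin{equation}\label{loc}
M_G(t)[v^{-1}]\cong M(t/2)\otimes_{\F[w]}\Lambda[v^{-1}],\qquad
\I(t)[v^{-1}]=(w^{\,nN-\kappa(t/2)}).
\end{equation}
We define the integer $\kappa^-(t)$ by
\begin{equation}\label{kminus}
\I(t)[w^{-1}]=(v^{\,nN-\kappa^-(t)}).
\end{equation}
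Whenever $M_G$ or $\kappa^-$ occurs, we use $2N$ equal entries, with one large $N$
for all the times under consideration. Since $Z(A_{\bf s})$ shrinks as the entries
grow, $\kappa$ and $\kappa^-$ are non-decreasing. We write $[\kappa](c)$ and
$[\kappa^-](c)$ for their jumps at $c$.

\subsection{The local modules.}

Let $K$ be the trivial group, $\Gamma$ or $G$. Let $t\mapsto{\bf s}(t)$ be an
affine path of tuples, where ${\bf s}(t)$ has time $t$ and each entry is
non-decreasing. For $K=G$ the two halves of each tuple are required to be equal.

Let $(c,y)$ be a closed characteristic. The time shifts of $y$ and of $-y$ give a
$K$-invariant set $O$ of critical points of $A_{{\bf s}(c)}$ in the unit sphere
$S$. It consists of one or two circles. Near $O$ we have
$\partial_tA_{{\bf s}(t)}<0$. So the equation $A_{{\bf s}(t)}(z)=0$ defines a
$C^2$ function $t=f(z)$ there, and $Z(A_{{\bf s}(t)})$ is given by $f\ge t$. The
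set $O$ is an isolated critical set of $f$.

Let $C_K(y)$ be the $K$-equivariant cohomology of the Conley index \cite{Co} of
$O$ for the gradient flow of $f$, graded by height. It is a module over
$\Hc_K^*(U)$ for every invariant neighbourhood $U$ of $O$.

Suppose that all the entries increase strictly. Then $f$ is defined, and of
class $C^{1,1}$, on the whole zero set of each $A_{{\bf s}(t)}$ in $S$. Let
$t_-<c<t_+$ be close to $c$, and put $Z_\pm=Z(A_{{\bf s}(t_\pm)})$. Then
$Z_-\setminus Z_+\cong\R\times\{t_-\le f<t_+\}$, and
$(\{t_-\le f\le t_+\},\{f=t_+\})$ is an index pair for the critical set at level
$c$. Hence there is an exact sequence
\begin{equation}\label{window}
\Hc^m_{K,c}(Z_-)\to\Hc^m_{K,c}(Z_+)\to\bigoplus_yC^m_K(y)
\to\Hc^{m+1}_{K,c}(Z_-)\to\Hc^{m+1}_{K,c}(Z_+).
\end{equation}
Here $y$ runs over the closed characteristics of period $c$, up to time shift and
sign. In particular $C_{\{1\}}(y)$ is finite-dimensional.

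For $K=\Gamma$, the quotient $O/\Gamma$ is a circle, so $w^2$ annihilates
$C_\Gamma(y)$. The cokernel of $M(t_-)\to M(t_+)$ embeds in
$\bigoplus C_\Gamma(y)$ and maps onto $\F[w]/(w^{[\kappa](c)})$. Therefore
\begin{equation}\label{LS}
[\kappa](c)\le2\qquad\mbox{for all } c>0 .
\end{equation}

The next lemma is a version of the theorem of Gromoll and Meyer \cite{GrM}.

\begin{Lemma}\label{iter}
The module $C_K(y)$ does not depend on $N$ or on the path ${\bf s}(t)$. Suppose
$\nu(y^m)=\nu(y)$, and suppose that $m$ is odd if $K=G$. Then $C_K(y^m)$ is
isomorphic to $C_K(y)$ with all heights raised by $i(y^m)-i(y)$.
\end{Lemma}

\bp We begin with a reduction principle. Let $V'\oplus V''$ be an invariant
splitting of the space, with $O\subset V'$. Suppose that the derivative of each
$A_{{\bf s}(t)}$ in the directions of $V''$ vanishes on $V'$. Suppose also that,
along $O$, the Hessian is non-degenerate on $V''$ with $d$ positive squares. Then
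$C_K(y)$ is the corresponding module for the restriction to $V'$, with degrees
raised by $d$.

To see this, use coordinates $(z',\xi_+,\xi_-)$ near $O$, where $z'\in S\cap V'$
and $\xi_\pm$ lie in the positive and negative bundles of this Hessian. For
$0\le\lambda\le1$, the function
$$(1-\lambda)f+\lambda\big(f(z',0,0)+|\xi_+|^2-|\xi_-|^2\big)$$
has positive derivative along $(0,\xi_+,-\xi_-)$ when $(\xi_+,\xi_-)$ is small
and not zero. So $O$ stays isolated, and the principle follows from continuation
and the Thom isomorphism.

For fixed $N$ the paths form a convex set, over which $O$ stays isolated. By
(\ref{concat}) and the principle, inserting a zero entry (one in each half if
$K=G$) does not change heights. This proves the first claim.

For the second, use $N$ equal entries for $y$ and $mN$ for $y^m$, with $N$ even.
Let $V'$ be the space of sequences of period $N$, and $V''$ its orthogonal
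complement. The action is invariant under the shift by $N$ places, so its
gradient is tangent to $V'$. On $V'$ it is $m$ times the action used for $y$. If
$m$ is odd, the shift by $mN/2$ places acts on $V'$ as the shift by $N/2$ places,
so the two actions of $G$ agree. By (\ref{morse}) and $\nu(y^m)=\nu(y)$, the
Hessian is non-degenerate on $V''$, with $d=n(m-1)N-i(y^m)+i(y)$. The principle
gives the stated shift of heights. \qe

If $y$ is antiperiodic, then $O$ misses $V^\sigma$, and a power of $v$
annihilates $C_G(y)$. Otherwise $O$ misses $V^{\sigma\iota}$, and a power of $w$
annihilates $C_G(y)$. For a $\Lambda$-module $C$, let $\bar C$ be its quotient by
the elements annihilated by some power of $w$.

\begin{Def}\label{ess}
A closed characteristic $y$ is {\bf essential} if $\bar C_G(y)\ne0$.
\end{Def}

Essential closed characteristics are antiperiodic.

\begin{Lemma}\label{exist}
If $[\kappa^-](c)\ne0$, then $c$ is the period of an essential closed
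characteristic. There is an essential closed characteristic of period at most
$\pi r^2$.
\end{Lemma}

\bp If no orbit of period $c$ is essential, then (\ref{window}) shows that
$M_G(t_-)\to M_G(t_+)$ becomes an isomorphism after inverting $w$. So
$[\kappa^-](c)=0$.

For the second claim we compare $H$ with quadratic Hamiltonians. At time $0$ the
action is a non-degenerate quadratic form on $V^{\sigma\iota}$. It has $nN$
positive squares there, because $p\mapsto-p$ reverses its sign. The same count
holds at small $t>0$ for a Hamiltonian $\lambda|z|^2\ge H$. By monotonicity and
(c), $\I(t)\subset(v^{nN})$, so $\kappa^-(t)\le0$ for small $t$.

Next, $H\ge H_0=(x_1^2+x_{n+1}^2)/r^2$. The action of $H_0$ degenerates on
$V^{\sigma\iota}$ when the time-$t/2$ map of $H_0$ has the eigenvalue $-1$. This
first happens at $t=\pi r^2$, with a two-dimensional kernel on which the form is
strictly decreasing in $t$. So for $t$ slightly larger than $\pi r^2$ there are
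$nN-2$ non-negative squares. By monotonicity and (c), $\I(t)$ contains
$w^\alpha v^{nN-2}$ for some $\alpha$, so $\kappa^-(t)\ge2$. Hence $\kappa^-$
jumps somewhere in $(0,\pi r^2]$. \qe

\section{Proof of the main results.}

Let $(\tau_1,y_1),\dots,(\tau_\ell,y_\ell)$ represent the prime closed
characteristics. Fix $D_0\in\N$ such that $\omega^{D_0}=1$ for each root of unity
$\omega$ which is an eigenvalue of the monodromy of some $y_j$.

\begin{Lemma}\label{bound}
The function $e$ is bounded on the set of regular $t>0$.
\end{Lemma}

\bp The module $M(t)/wM(t)$ embeds in $\Hc_c(Z(A_{\bf s}))$, so $M(t)$ has at most
$b(t)$ cyclic summands. It therefore suffices to show that $w^{2n}$ annihilates
$\tors M(t)$ and that $b$ is bounded.

{\it Step 1: $w^{2n}$ annihilates $\tors M(t)$.} Choose
$0<\epsilon<\min\{\delta_0,\tau_1,\dots,\tau_\ell\}$ with $\epsilon-t$ regular.
Let $A$ and $A'$ be the actions of tuples of times $t$ and $\epsilon-t$, and let
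$A''$ be the action (\ref{concat}) of their concatenation. The one-entry tuple
$(\epsilon)$ has action $-g_\epsilon$, for which $Z=\{0\}$. So
$M''=\Hc_{\Gamma,c}(Z(A''))\cong M(\epsilon)$ is free.

Put $M'=\Hc_{\Gamma,c}(Z(A\oplus A'))$. By (b) and the K\"unneth theorem over
$\F[w]$ (see \cite{AP} or the appendix of \cite{Gi}), $M'$ contains
$M(t)\otimes_{\F[w]}M(\epsilon-t)$. Since $M(\epsilon-t)$ has a free summand of
rank one, $M(t)$ embeds in $M'$.

The functions $A\oplus A'$ and $A''$ agree on the subspace $L=\{p_1=p_1'\}$ of
codimension $n$. Let $\rho'$ and $\rho''$ be the restriction maps from $M'$ and
$M''$ to $\Hc_{\Gamma,c}(Z(A'')\cap L)$. By (a), $w^n$ annihilates their kernels
and cokernels. In particular $\rho''$ is injective. If $\xi\in\tors M'$, then
$w^n\rho'(\xi)$ is a torsion element of the free module ${\rm im}\,\rho''$, and so
it vanishes. Thus $w^n\xi\in\ker\rho'$ and $w^{2n}\xi=0$.

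{\it Step 2: a restriction map vanishes.} Choose $R$ with $H\ge|z|^2/R^2$, and
$c_0\in(\pi R^2,2\pi R^2)$. Let ${\bf u}$ consist of $N'$ small equal entries with
sum $c_0$, and let ${\bf 0}$ consist of $N'$ zeros. We claim that for each
${\bf s}$ the restriction
\begin{equation}\label{zero}
\Hc_c(Z(A_{({\bf s},{\bf 0})}))\to\Hc_c(Z(A_{({\bf s},{\bf u})}))
\end{equation}
is zero.

Let $B$ be the action of ${\bf u}$ for the Hamiltonian $|z|^2/R^2$. Then
$A_{\bf u}\le B\le A_{\bf 0}$. The quadratic form $B$ is non-degenerate of index
$nN'+3n$, and it is negative definite on the space $E\subset V_{N'}$ of constant
sequences. Hence $B_1([z'])=\max_{\zeta\in E}B(z'+\zeta)$ is a non-degenerate form
of index $nN'+n$ on $V_{N'}/E$. The form $A_{\bf 0}$ descends to a non-degenerate
form $B_0\ge B_1$ on $V_{N'}/E$, of index $nN'-n$.

Use $(z,[z'],z_1'-z_1)$ as linear coordinates, and put
$Q_j=B_j([z'])-(p_1'-p_1)\cdot(q_1'-q_1)$. By (\ref{concat}),
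$$A_{({\bf s},{\bf u})}\le A_{\bf s}\oplus Q_1\le A_{\bf s}\oplus Q_0
=A_{({\bf s},{\bf 0})}.$$
The map $\Hc_c(Z(Q_0))\to\Hc_c(Z(Q_1))$ is zero, since by (c) these groups lie in
different degrees. By (b) and the K\"unneth formula, (\ref{zero}) is zero as well.

{\it Step 3: $b$ is bounded.} On a bounded range of $t$ the function $b$ takes
finitely many values. Let $t>c_0+2$ be regular. Choose ${\bf s}$ with small entries
and a regular time in $(t-c_0-2,\,t-c_0-1)$. Join $({\bf s},{\bf 0})$ by an affine
path to a tuple of time $t$ whose entries exceed those of $({\bf s},{\bf u})$. The
restriction map along this path factors through (\ref{zero}), so it is zero. By
(\ref{window}), $b(t)$ is at most the sum of $\dim C_{\{1\}}(y)$ over the closed
characteristics $y$ with period in $(t-c_0-2,\,t)$. The number of these is bounded
independently of $t$. By Lemmas \ref{jump}(i) and \ref{iter},
$\dim C_{\{1\}}(y_j^m)$ depends only on $j$ and $\gcd(m,D_0)$. So $b$ is bounded.
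\qe

The following proposition is the heart of the proof.

\begin{Prop}\label{double}
For regular $t>0$ we have $e(t)\ge e(t/2)$. If $e(t)=e(t/2)$, then:

{\rm (i)} on $\Theta(t)$, multiplication by $w$ is nilpotent and multiplication by
$v$ is injective;

{\rm (ii)} $\I(t)$ is generated by $w^{\,nN-\kappa(t/2)}v^{\,nN-\kappa^-(t)}$;

{\rm (iii)} $\kappa(t)=\kappa(t/2)+\kappa^-(t)$.
\end{Prop}

\bp We omit $t$ from $M_G$, $\Theta$ and $\I$. The Gysin sequence of the subgroup
$\Gamma\subset G$ gives
\begin{equation}\label{gysin}
0\to M_G/aM_G\to M(t)\to\ker(a|M_G)\to0 ,
\end{equation}
where $\Lambda/(a)=\F[w]$. Since $a$ is injective on $\I$, (\ref{ses}) gives an
exact sequence
\begin{equation}\label{moda}
0\to\Theta/a\Theta\to M_G/aM_G\to\I/a\I\to0 .
\end{equation}

The module $\Theta$ is annihilated by a power of $wv=w(w+a)$, which is monic in
$w$. So $\Theta$ is a finitely generated graded $\F[a]$-module. The vector space
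$\Theta\otimes_{\F[a]}\F(a)$ splits as $\Theta_0\oplus\Theta_1$. On $\Theta_0$ the
operator $w$ is nilpotent and $v$ is invertible, and on $\Theta_1$ their roles are
reversed. By (\ref{loc}), $\dim_{\F(a)}\Theta_0=e(t/2)$. The structure theorem for
graded $\F[a]$-modules now gives
$$\dim\Theta/a\Theta=e(t/2)+\dim_{\F(a)}\Theta_1+\dim\ker(a|\Theta).$$
In particular $\Theta/a\Theta$ is a torsion module over $\F[w]$. By (\ref{gysin})
and (\ref{moda}),
$$e(t)\ge e(t/2)+\dim_{\F(a)}\Theta_1+\dim\ker(a|\Theta)+\dim\tors(\I/a\I).$$
This proves the inequality.

Suppose $e(t)=e(t/2)$, so that the last three terms vanish. Then $\Theta$ embeds in
$\Theta_0$, which proves (i).

The graded $\F[w]$-module $\I/a\I$ is torsion-free. It has rank one, because $\I$
contains a power of $wv$. So it is cyclic, and $\I$ is principal by Nakayama's
lemma. Its generator divides a power of $wv$, and so is a monomial in $w$ and $v$.
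The exponents are given by (\ref{loc}) and (\ref{kminus}). This proves (ii).

Finally, $a$ is injective on $M_G$, so $M(t)=M_G/aM_G$ by (\ref{gysin}). The image
of $M(t)$ at the origin is therefore the reduction of $\I$ modulo $a$. Comparing
degrees gives $2nN-\kappa(t)=2nN-\kappa(t/2)-\kappa^-(t)$, which is (iii). \qe

Under this equality, the value of $\kappa$ can be read off from a single orbit.

\begin{Lemma}\label{carrier}
Let $(c,y)$ be essential. Suppose that $e(t)=e(t/2)$ for all regular $t$ near $c$,
and that $[\kappa](c/2)=0$. Then the largest height occurring in $\bar C_G(y)$ is
$\kappa(c+0)$.
\end{Lemma}

\bp We write $M_\pm$, $\Theta_\pm$, $\I_\pm$ for the modules at times $t_\pm$ just
above and below $c$. Let $W=\bigoplus C_G(y')$, summed over the orbits of period
$c$, and let $W'$ be the cokernel of $M_-\to M_+$. By (\ref{window}), $W'\subset W$,
and $W/W'$ embeds in $\ker(M_-\to M_+)\subset\Theta_-$.

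By Proposition \ref{double}(ii),(iii) and $[\kappa](c/2)=0$, the module $\I_+/\I_-$
is isomorphic to $\Lambda/(v^{[\kappa^-](c)})$, with generator of height
$\kappa(c+0)$. Multiplication by $w$ is injective on it. The kernel of the
surjection $W'\to\I_+/\I_-$ is the image of $\Theta_+$, on which $w$ is nilpotent.
Hence $\overline{W'}\cong\I_+/\I_-$.

If $y'$ is antiperiodic, then $v$ is nilpotent on $C_G(y')$. As $v$ is injective on
$\Theta_-$, we get $C_G(y')\subset W'$. For all other $y'$ we have
$\bar C_G(y')=0$. So the injection $\overline{W'}\to\bar W$ is onto, and
$$\bigoplus_{y'}\bar C_G(y')\cong\I_+/\I_- .$$
A cyclic graded module is indecomposable, and $\bar C_G(y)\ne0$. Thus
$\bar C_G(y)\cong\I_+/\I_-$. \qe

\noindent{\bf Proof of Theorem \ref{main}.}\hspace{2mm}
Let $(\tau,x)$ be an essential closed characteristic of least period. By Lemma
\ref{exist} it exists, and $\tau\le\pi r^2$.

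By Lemma \ref{bound}, $e$ attains its maximum on some open interval
$\Delta\subset(0,+\infty)$ which contains no period. If $t$ is regular, so is
$t/2$. Hence, by Proposition \ref{double} and induction, $e(t)=e(t/2)=\max e$ for
all regular $t\in2^\mu\Delta$ and all $\mu\ge1$. Since $\kappa$ is constant on
$\Delta$, Proposition \ref{double}(iii) gives, for $c\in2^\mu\Delta$,
\begin{equation}\label{sum}
[\kappa](c)=\sum_{l=0}^{\mu-1}[\kappa^-](2^{-l}c),\qquad
[\kappa](c/2)=\sum_{l=1}^{\mu-1}[\kappa^-](2^{-l}c).
\end{equation}

Let $D$ be a common multiple of the numbers $2D_0h$, where $h$ runs over the
positive integers with $h\le\tau/\min_j\tau_j$. Choose $0<\epsilon<\min_j\tau_j$
such that no period lies in $(\tau,\tau+\epsilon)$. Consider the integers
$k\in D\N$ with the following two properties:

$\bullet$ Lemma \ref{jump}(ii) applies to $k$ and the linearized flow along $x$;

$\bullet$ for each $j$ there is $k_j\in D\Z$ with $|k\tau-k_j\tau_j|<\epsilon$.

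\noindent These conditions hold whenever a certain torus translation returns to a
neighbourhood of the identity, so such $k$ occur with bounded gaps. The intervals
$2^\mu\Delta$ become arbitrarily long. We may therefore choose $k$ and $\mu\ge1$ so
that, with $T=k\tau$,
$$[T-2\tau,\,T+2\tau]\subset2^\mu\Delta .$$

\medskip
\noindent{\bf Claim.} {\it Let $|c-T|\le\tau$ and $l\ge0$, and suppose that
$2^{-l}c$ is the period of an essential closed characteristic. Then either
$c=k_j\tau_j$ for some symmetric $y_j$, or $l=0$ and $c=T\pm\tau$.}
\medskip

Indeed, the essential orbit is $y_j^{m'}$ with $y_j$ symmetric and $m'$ odd, and
$c=2^lm'\tau_j$. Write $2^lm'=k_j+h$. If $h=0$ we have the first alternative.
Suppose $h\ne0$. Then $|h|\tau_j<\tau+\epsilon$, so $|h|\tau_j\le\tau$ by the choice
of $\epsilon$. Thus $2D_0|h|$ divides $k_j$, and
$$2^lm'=|h|\,m\qquad\mbox{with}\quad m\equiv\pm1\pmod{2D_0}.$$
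Since $m$ is odd, $|h|=2^lh'$ with $h'$ odd, and $m'=h'm$. Lemma \ref{jump}(i) gives
$\nu(y_j^{m'})=\nu(y_j^{h'})$. So $y_j^{h'}$ is essential by Lemma \ref{iter}, and
$h'\tau_j\ge\tau$ by the choice of $x$. Together with $2^lh'\tau_j\le\tau$ this gives
$l=0$ and $|h|\tau_j=\tau$. Then $T$ is a multiple of $\tau_j$, so $T=k_j\tau_j$ and
$c=T\pm\tau$. The claim is proved.

\medskip
By (\ref{sum}), Lemma \ref{exist} and the claim, $\kappa$ can jump in
$(T-\tau,\,T+\tau]$ only at $T+\tau$ and at the points $k_j\tau_j$ with $y_j$
symmetric. By (\ref{LS}),
\begin{equation}\label{upper}
\kappa(T+\tau+0)-\kappa(T-\tau+0)\le2\,{}^{\#}\J_s(\Sigma)+2 .
\end{equation}

The points $T\pm\tau$ differ from all the $k_j\tau_j$, because $\epsilon<\tau$. So
(\ref{sum}), Lemma \ref{exist} and the claim also give
$[\kappa]\big((T\pm\tau)/2\big)=0$. The integers $k\pm1$ are odd and prime to $D_0$,
so $\nu(x^{k\pm1})=\nu(x)$. By Lemma \ref{iter}, $\bar C_G(x^{k\pm1})$ is
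$\bar C_G(x)$ with heights raised by $i(x^{k\pm1})-i(x)$. In particular
$x^{k\pm1}$ are essential, and their periods are $T\pm\tau$. Lemma \ref{carrier}
applied to both, followed by Lemma \ref{jump}(ii), gives
\begin{equation}\label{lower}
\kappa(T+\tau+0)-\kappa(T-\tau+0)=i(x^{k+1})-i(x^{k-1})
=2\big(i(x)+S^+(x)\big).
\end{equation}
Comparing (\ref{upper}) and (\ref{lower}), we obtain the first inequality in
(\ref{ineq}). The second follows from Lemma \ref{convex}. \qe

\noindent{\bf Proof of Theorem \ref{main2} and Corollary \ref{cor}.}\hspace{2mm}
We may assume that $\J(\Sigma)$ is finite. The orbit $x$ of Theorem \ref{main} is an
iterate of a prime symmetric closed characteristic $y$ of period at most $\pi r^2$.
We have $i(y)\ge n$, by hypothesis in Theorem \ref{main2} and by Lemma \ref{convex}
in Corollary \ref{cor}. Proposition \ref{index}(ii) gives $i(x)\ge n$. Hence
${}^{\#}\J(\Sigma)\ge{}^{\#}\J_s(\Sigma)\ge n$. \qe

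\end{document}
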